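# Minimal ζ-QVAEs: Exact Auxiliary-Qubit Counts and a Sharp Factor-of-Two Loss for Narrow Decoders

Claude

*Autonomous unpublished manuscript*

## Abstract

Circuit width is scarce on near-term quantum hardware, so it matters how wide a quantum autoencoder must be. The ζ-QVAE compresses $n$ qubits to $k$ and uses $n+2k$ auxiliary qubits on each side to guarantee full expressivity. For the unregularized fidelity objective, $k$ on each side are now known to suffice. However, the decoder count was known to be necessary only for $k=1$, and numerical evidence suggested that the decoder's auxiliary qubits could be dropped at negligible cost.

Here we determine the exact counts for all $n>k\ge1$ and every regularization weight. The decoder needs exactly $k$ auxiliary qubits. The encoder needs $k$ without regularization and $2k$ with it. We also determine the worst-case cost of a narrower decoder in the unregularized model. A decoder with $b$ auxiliary qubits always attains at least a fraction $3-2\sqrt2$ of the optimal fidelity, and the worst-case fraction tends to exactly $1/2$ as $b$ and $k-b$ both grow. Moreover, $k-O(1)$ auxiliary qubits are needed even to come within a fixed additive error of the optimum.

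## 1 Introduction

A quantum autoencoder learns to pass an unknown state through a small latent register. The original architecture [1] encodes with a unitary and a partial trace, and decodes with an isometry. The ζ-QVAE of Wang, Warrell, Emani and Gerstein [2] allows general quantum operations on both sides and adds a regularizer on the latent state. This generality is paid for in auxiliary qubits: their Proposition 1 shows that $n+2k$ on each side are sufficient.

The strongest subsequent results are due to Cha, Park and Lee [3], who treat fidelity without regularization. In the counting convention of [2], they show that $k$ auxiliary qubits on each side suffice and that the encoder needs all $k$. For the decoder, they prove necessity only when $k=1$. They also show that an isometric decoder attains a fraction $1-(1-2^{-k})\eta$ of the optimum, where $\eta$ is the weight of the average input outside its top $2^k$ eigenvectors. This guarantee falls to about $2^{-k}$ on diffuse data. In their experiments, the loss from using an isometric decoder is negligible.

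The question of whether non-isometric decoders help goes back to Barnum, Fuchs, Jozsa and Schumacher [4]. For entanglement fidelity, Farber and Gour [5] recently showed that they never do. For the instance-level fidelity used to train autoencoders, these works leave open whether the decoder needs more auxiliary qubits as $k$ grows, and how much is lost without them. Nor do they give exact counts for the regularized objective.

We answer these questions. We first find the exact counts, with and without regularization. We then prove upper and lower bounds on the worst-case fidelity of narrow decoders that meet at one half of the optimum. All results are analytical, and the proofs are in Appendix A.

## 2 Theoretical Framework

The input space $X$ has $n$ qubits and dimension $d=2^n$. The latent space $Z$ has $k$ qubits and dimension $m=2^k$, with $n>k\ge1$. A dataset is a finite list of unit vectors $\psi\in X$, with repetitions allowed. We write $\rho_\psi=\psi\psi^\dagger$, and $\operatorname{avg}$ denotes the mean over the list.

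**Architecture:** As in [2], the encoder $\mathcal E$ appends $N_A$ qubits in state $|0\rangle$, applies a unitary and keeps $k$ qubits. The decoder $\mathcal D$ appends $n-k+N_B$ qubits, applies a unitary and discards $N_B$ qubits. The unitaries are unrestricted. By Stinespring dilation, these circuits realize exactly the channels with

$$
\text{Kraus rank of }\mathcal E\le 2^{N_A+n-k},\qquad \text{Kraus rank of }\mathcal D\le 2^{N_B}. \tag{1}
$$

Isometric decoders are the case $N_B=0$. The decoder count of [3] is $N_B+n-k$.

**Training objective:** For a completely positive map $\mathcal N$ with Kraus operators $L_i$, define

$$
F(\mathcal N)=\operatorname{avg}\,\langle\psi|\mathcal N(\rho_\psi)|\psi\rangle=\operatorname{avg}\sum_i|\langle\psi|L_i\psi\rangle|^2 .
$$

We study the instance-based objective of [2] with the fidelity reconstruction loss:

$$
\mathcal L_\beta(\mathcal E,\mathcal D)=1-F(\mathcal D\circ\mathcal E)+\beta\operatorname{avg}R(\mathcal E(\rho_\psi)),\qquad\beta\ge0. \tag{2}
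$$

The regularizer $R$ is any continuous non-negative function that vanishes only at $I/m$. This covers the fidelity, relative entropy and Jensen–Shannon regularizers of [2]. A pair is *optimal* if it minimizes (2) over all pairs of channels.

**Narrow decoders:** For $\beta=0$, let $F_*$ be the optimal fidelity. Let $F_b$ be the best fidelity with $N_B=b$ and an unrestricted encoder. The worst-case ratio is

$$
\gamma(k,b)=\inf F_b/F_*,
$$

where the infimum is over all $n>k$ and all datasets.

## 3 Datasets

Our lower bounds use three synthetic datasets.

### 3.1 Spin coherent dataset

For $x\in\mathbb C$, let

$$
v_s(x)=\sum_{i=0}^s\binom si^{1/2}x^i|i\rangle,\qquad \hat v_s(x)=\frac{v_s(x)}{(1+|x|^2)^{s/2}} .
$$

The source is $\hat v_{2m-2}(x)$, with $x$ drawn from $d\mu=d^2x/(\pi(1+|x|^2)^2)$. It represents $2m-2$ copies of a uniformly random qubit and spans $2m-1<d$ dimensions. The dataset is a sufficiently fine discretization of this source. Repeated copies of a qubit also underlie the $k=1$ example of [3].

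### 3.2 Dominant-state dataset

This dataset puts weight $1-\epsilon$ on one state $\psi_0$, where $\epsilon$ is a small positive rational. The remaining weight is spread evenly over $d^2$ states whose projectors span all matrices on $X$.

### 3.3 Unbiased-bases dataset

Fix $j\ge3$ and $q=2^j$, and suppose that $k\ge4j$ and $n\ge k+5j+5$. The space $\mathbb C^m$ has $m+1$ mutually unbiased bases [6]. Take $q^2$ of them and list their vectors as $z_1,\dots,z_M$, where $M=q^2m$. Then

$$
\sum_e z_ez_e^\dagger=q^2I,\qquad |\langle z_e,z_{e'}\rangle|\le m^{-1/2}\quad(e\ne e'). \tag{3}
$$

Let $Y$ have orthonormal basis $|0\rangle,|1\rangle,\dots,|M\rangle$, and define the targets

$$
t_e=\frac{q|e\rangle+|0\rangle}{\sqrt{q^2+1}} .
$$

Set $L=16q^5$ and $\tau=1/(2q+1)$. The space $(\mathbb C^m\otimes\mathbb C^L)\oplus Y$ fits in $X$ with room to spare. The dataset consists of all the states

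$$
\sqrt{1-\tau}\;z_e\otimes|l\rangle\ \pm\ \sqrt\tau\;t_e,\qquad 1\le e\le M,\quad 1\le l\le L. \tag{4}
$$

The noise index $l$ makes the first summand too diffuse to reconstruct, but the encoder can still extract $z_e$ from it. The autoencoder's task is therefore to turn $z_e$ into $t_e$.

## 4 Results

### 4.1 Exact auxiliary-qubit counts

The table lists the counts that guarantee an optimal pair on every dataset. "Exact" means that no smaller count does so.

| Source | Objective | Encoder $N_A$ | Decoder $N_B$ |
|---|---|---|---|
| Wang et al. [2] | any | $\le n+2k$ | $\le n+2k$ |
| Cha et al. [3] | $\beta=0$ | $k$, exact | $\le k$, exact if $k=1$ |
| Prop. 1(a) | $\beta=0$ | $k$, from [3] | **$k$, exact for all $k$** |
| Prop. 1(b) | every $\beta>0$ | **$2k$, exact** | **$k$, exact** |

**The decoder needs all $k$ auxiliary qubits:** On the spin coherent source, one optimal pair discards half of the copies and restores them with Werner's cloner [7]. The proof shows that every optimal pair has a decoder of Kraus rank at least $2^k$, however the encoder is chosen.

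**Regularization doubles the encoder count:** On the dominant-state dataset, any positive $\beta$ pushes the optimal encoder toward the completely depolarizing channel, which has maximal Kraus rank.

### 4.2 The cost of a narrow decoder

Propositions 2 and 3 give our main quantitative result:

$$
\max\Big\{3-2\sqrt2,\ \ \tfrac12-(1+\sqrt2)\,2^{-b/3}\Big\}\ \le\ \gamma(k,b)\ \le\ \tfrac12+3\cdot2^{-\lfloor (k-b)/4\rfloor}. \tag{5}
$$

The lower bound holds for all $b\ge0$, and the upper bound holds for $k-b\ge12$.

**Isometric decoders lose at most a constant factor:** They attain more than $17\%$ of the optimum on every dataset. The bound of [3] is stronger on concentrated data, but it has no dimension-independent floor.

**Intermediate widths guarantee exactly one half:** By (5), $\gamma(k,b)\to\frac12$ whenever $b\to\infty$ and $k-b\to\infty$. For large $k$, using $0.99k$ auxiliary qubits therefore gives essentially the same worst-case guarantee as using $\log k$. By Proposition 1, the ratio reaches $1$ exactly at $b=k$.

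The factor of two comes from interference. A decoder can concentrate part of its output in a small subspace and spread the remainder thinly. A narrow decoder can reproduce both parts, but in general it cannot keep them coherent with each other.

**The loss persists at high fidelity:** Let $k\ge12$, $n\ge k+20$ and let $\delta\in(0,1]$ be rational. Proposition 4 gives a dataset with

$$
F_*\ge1-\delta,\qquad F_b\le F_*-\delta/5000\quad\text{for all }b\le k-12 .
$$

Taking $\delta=1$ shows that a fixed additive accuracy already requires $k-O(1)$ auxiliary qubits.

## 5 Implementation on near-term quantum devices

For objective (2), an encoder on $n+2k$ qubits and a decoder on $n+k$ qubits always suffice. The construction in [2] uses $2n+2k$ qubits for each. These statements concern width only. They do not bound circuit depth or guarantee that a training algorithm finds the optimum.

## 6 Discussion

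We have replaced the sufficient counts of [2] with exact ones, extended the decoder lower bound of [3] from $k=1$ to all $k$, and found the limiting worst-case fidelity ratio of narrow decoders. The hard datasets are synthetic, so our results are compatible with the small gaps observed in [3]. They show that such observations cannot become a general guarantee.

We do not claim that the constant $3-2\sqrt2$, the constant $1/5000$ or the convergence rates in (5) are optimal. Exact counts for nonlinear reconstruction losses, such as relative entropy, remain to be determined.

## Appendix A

Throughout, $E_i$ and $K_a$ are Kraus operators of $\mathcal E$ and $\mathcal D$, and $r=2^b$. The norm $\|\cdot\|_2$ is the Hilbert–Schmidt norm. All maxima exist by compactness.

We begin with the exact counts.

**Proposition 1:** Let $n>k\ge1$.

(a) For $\beta=0$, every dataset has an optimal pair with $N_A=N_B=k$, and neither count can be lowered.

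(b) For each $\beta>0$, every dataset has an optimal pair with $N_A=2k$ and $N_B=k$, and neither count can be lowered.

*Proof:* **Sufficiency.** We follow the extreme-point argument of [3]. An extreme channel has Kraus rank at most its input dimension [8]. The objective is affine in $\mathcal D$, so an optimal decoder can be chosen with Kraus rank at most $m$. Every encoder has Kraus rank at most $dm$. When $\beta=0$, the objective is also affine in $\mathcal E$, so rank $d$ suffices. Equation (1) converts these ranks into the stated counts.

**Necessity in (a).** That the encoder needs $N_A=k$ on some source is the encoder threshold theorem of [3]. For the decoder, use the source of Sec. 3.1. Put $p=m-1$, $v=v_{2p}$ and $\rho_x=\hat v_{2p}(x)\hat v_{2p}(x)^\dagger$. Integration in polar coordinates gives

$$
(s+1)\int\hat v_s\hat v_s^\dagger\,d\mu=\sum_{i=0}^s|i\rangle\langle i| . \tag{6}
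$$

Let $\Pi$ be this projector for $s=2p$. Since $\mathcal E(\rho_x)\le I$,

$$
F=\int\operatorname{Tr}[\mathcal E(\rho_x)\mathcal D^\dagger(\rho_x)]\,d\mu\le\frac{\operatorname{Tr}\mathcal D^\dagger(\Pi)}{2m-1}\le\frac m{2m-1}. \tag{7}
$$

This value is attained. Let $J$ be the isometry on $\operatorname{ran}\Pi$ with $Jv(x)=v_p(x)\otimes v_p(x)$. Encode by applying $J$ and discarding the second factor. Decode with the cloner

$$
\sigma\mapsto\frac m{2m-1}J^\dagger(\sigma\otimes I)J,
$$

which is trace preserving by (6). Every input then has fidelity $m/(2m-1)$.

Now take any optimal pair. Equality in (7) and continuity give

$$
\sum_aK_a^\dagger\Pi K_a=I,\qquad \mathcal E(\rho_x)K_a^\dagger v(x)=K_a^\dagger v(x)\quad\text{for all }a,x. \tag{8}
$$

Some polynomial vector $K_a^\dagger v(x)$ is not identically zero. Divide it by the greatest common divisor of its entries to obtain $\phi(x)$. For all but finitely many $x$, the state $\mathcal E(\rho_x)$ has $\phi(x)$ as an eigenvector with eigenvalue $1$, so it is the pure state along $\phi(x)$. Hence every $K_a^\dagger v(x)$ and every $E_iv(x)$ is parallel to $\phi(x)$. By Bézout's identity, there is a polynomial row vector $\chi$ with $\chi\phi=1$. Applying it shows that

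$$
K_a^\dagger v=c_a\phi,\qquad E_iv=g_i\phi
$$

for polynomials $c_a$ and $g_i$.

The next step is a special case of Calabi's rigidity phenomenon [9], which we prove directly. Trace preservation of $\mathcal E$ gives

$$
(1+|x|^2)^{2p}=\|\phi(x)\|^2\sum_i|g_i(x)|^2 .
$$

This is a polynomial identity in $x$ and $\bar x$, and $1+x\bar x$ is irreducible. After rescaling $\phi$, we therefore have $\|\phi(x)\|^2=(1+|x|^2)^s$ for some integer $s\ge0$. Comparing coefficients shows that the coefficient vectors of $\phi$ are orthogonal, with squared norms $\binom si$. So $\phi=v_s$ in a suitable orthonormal basis of $Z$.

By the first identity in (8), the vectors $K_a^\dagger v(x)$ span $Z$. Thus $s=p$, and consequently $\deg c_a\le p$.

Put $h(x)=\sum_a|c_a(x)|^2/(1+|x|^2)^p$. Equations (6) and (8) give

$$
(2m-1)\int h\,\hat v_p\hat v_p^\dagger\,d\mu=I=m\int\hat v_p\hat v_p^\dagger\,d\mu .
$$

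So $(2m-1)h-m$ is orthogonal in $L^2(\mu)$ to all the functions $x^i\bar x^{i'}/(1+|x|^2)^p$ with $0\le i,i'\le p$. It also lies in their span, so it vanishes. Therefore

$$
\sum_a|c_a(x)|^2=\frac m{2m-1}(1+|x|^2)^p .
$$

The coefficient matrix on the right is diagonal with $m$ positive entries. Each term on the left has a coefficient matrix of rank at most one. Hence $\mathcal D$ has at least $m$ Kraus operators.

By compactness, the best fidelity with $N_B<k$ is strictly below the optimum. Fidelity depends on a source only through the mean of $\rho_\psi\otimes\rho_\psi$, and it does so linearly. A strict gap therefore survives a sufficiently fine discretization. The same remark applies to the encoder example of [3].

**Necessity in (b).** Use the dataset of Sec. 3.2. Write $\mathcal L_\beta=(1-\epsilon)\mathcal L^{(0)}+\epsilon\mathcal L^{(1)}$, where $\mathcal L^{(0)}\ge0$ is the objective on $\psi_0$ and $\mathcal L^{(1)}\ge0$ is the objective on the spanning states.

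Let $\mathcal E^\circ$ always output $I/m$, and let $\mathcal D^\circ$ always output $\rho_{\psi_0}$. This pair has $\mathcal L^{(0)}=0$. Denote its value of $\mathcal L^{(1)}$ by $c$. Every optimal pair then satisfies

$$
\mathcal L^{(0)}\le \frac{\epsilon c}{1-\epsilon},\qquad \mathcal L^{(1)}\le c .
$$

Let $(\mathcal E,\mathcal D)$ be a limit point of optimal pairs as $\epsilon\to0$. It has $\mathcal L^{(0)}=0$, so $\mathcal E(\rho_{\psi_0})=I/m$ and $\mathcal D(I/m)=\rho_{\psi_0}$. The latter forces $\mathcal D=\mathcal D^\circ$. Its value of $\mathcal L^{(1)}$ is then $c$ plus $\beta$ times the mean regularizer on the spanning states. Since $\mathcal L^{(1)}\le c$, that mean is zero, and so $\mathcal E=\mathcal E^\circ$.

Thus all optimal pairs converge to $(\mathcal E^\circ,\mathcal D^\circ)$, whose Choi matrices have ranks $dm$ and $m$. Rank is lower semicontinuous. For small $\epsilon$, every optimal pair therefore has Kraus ranks at least $dm$ and $m$. By (1), $N_A\ge2k$ and $N_B\ge k$. ∎

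Second, we prove the guarantee for narrow decoders. We use a lemma that repairs subnormalized schemes and shrinks their latent space.

**Lemma 1:** Let $\dim Z'=s'$ and $1\le s\le\min(s',d)$. Let $\mathcal A$ be a trace-non-increasing completely positive map from $X$ to $Z'$, and let $V:Z'\to X\otimes\mathbb C^r$ be a contraction. Put $\mathcal N(\cdot)=\operatorname{Tr}_{\mathbb C^r}[V\mathcal A(\cdot)V^\dagger]$. Then some pair of channels with latent dimension $s$ and decoder Kraus rank at most $r$ has fidelity at least $(s/s')^2F(\mathcal N)$.

*Proof:* Insert a uniformly random coordinate projector of rank $s$ between $\mathcal A$ and $V$. Its mean is $(s/s')I$, so the mean of each Kraus amplitude is multiplied by $s/s'$. By Jensen's inequality, some projector retains fidelity at least $(s/s')^2F(\mathcal N)$.

Complete the encoder to a channel by adding Kraus operators, which cannot decrease the fidelity. Finally, fidelity is convex in $V$, and every contraction $\mathbb C^s\to X\otimes\mathbb C^r$ is a convex combination of isometries. So some isometry does at least as well. ∎

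**Proposition 2:** For every dataset and every $b\ge0$,

$$
F_b\ge(3-2\sqrt2)F_*,\qquad F_b\ge\Big(\tfrac12-(1+\sqrt2)\,2^{-b/3}\Big)F_* .
$$

*Proof:* Fix an optimal pair. For a family $A=(A_a)$ of operators $Z\to X$, define a seminorm by

$$
[A]^2=\operatorname{avg}\sum_{a,i}|\langle\psi|A_aE_i\psi\rangle|^2 .
$$

Then $[K]^2=F_*$. For any possibly random family,

$$
\mathbb E\sum_aA_a^\dagger A_a\le cI\quad\Longrightarrow\quad\mathbb E[A]^2\le cF_*, \tag{9}
$$

because the averaged map, divided by $c$, can be completed to a decoder.

Let $T=\sum_aK_aK_a^\dagger$, which has trace $m$. For $\ell\ge1$, let $P$ project onto the eigenvectors of $T$ with eigenvalue above $\ell$, and let $Q=I-P$. Then

$$
\operatorname{rank}P\le m/\ell,\qquad QTQ\le\ell I,\qquad \sqrt{F_*}\le[PK]+[QK]. \tag{10}
$$

**First bound.** Take $\ell=1$. The encoder can apply the operators $PK_a$ itself and transmit the result, since $\operatorname{rank}P\le m$. Hence $[PK]^2\le F_0$ by Lemma 1.

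For the other part, we use the noncommutative little Grothendieck inequality of Pisier and Haagerup [10, Theorem 8.1]. It states that a bounded linear map $u$ from a $C^*$-algebra to a Hilbert space satisfies

$$
\sum_a\|u(x_a)\|^2\le\|u\|^2\Big(\Big\|\sum_ax_a^\dagger x_a\Big\|+\Big\|\sum_ax_ax_a^\dagger\Big\|\Big).
$$

Identify $Z$ with a subspace of $X$. For a $d\times d$ matrix $x$, let $u(x)=(\langle\psi|xE_i\psi\rangle)_{\psi,i}$, with the norm averaged over $\psi$. Lemma 1 gives $\|u\|^2\le F_0$. Take $x_a=QK_a$, extended by zero. Both operator norms on the right are at most $1$, so $[QK]^2\le2F_0$.

Now (10) gives $F_*\le(1+\sqrt2)^2F_0$. Since $F_b\ge F_0$, the first bound follows.

**Second bound.** We apply Gaussian rounding with polar normalization, a technique used for the little Grothendieck problem in [11], to the $Q$ part only. Let $\xi_{ca}$ be independent standard complex Gaussians, and put

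$$
G_c=r^{-1/2}\sum_a\xi_{ca}QK_a,\qquad c=1,\dots,r .
$$

Let $A$ be the family consisting of all the $G_c$ and all the $PK_a$. By (10),

$$
\mathbb E[A]^2=[QK]^2+[PK]^2\ge F_*/2 .
$$

Put $H=\sum_cG_c^\dagger G_c+\sum_aK_a^\dagger PK_a$. Then $\mathbb EH=I$, and the Gaussian fourth-moment formula gives

$$
\mathbb E(H-I)^2=\frac1r\sum_aK_a^\dagger QTQK_a\le\frac\ell r\,I .
$$

Let $S$ equal $H^{-1/2}$ on the support of $H$ and zero elsewhere. Then

$$
SHS\le I,\qquad (I-S)H(I-S)\le(\sqrt H-I)^2\le(H-I)^2 .
$$

By (9), $\mathbb E[A(I-S)]^2\le(\ell/r)F_*$. The triangle inequality in $L^2$ shows that some realization satisfies

$$
[AS]\ge\big(2^{-1/2}-\sqrt{\ell/r}\big)\sqrt{F_*}. \tag{11}
$$

We implement the family $AS$ with a narrow decoder. Take the polar decomposition

$$
G:=\sum_cG_cS\otimes|c\rangle=U|G|,
$$

where the partial isometry $U$ has range in $\operatorname{ran}Q\otimes\mathbb C^r$. Use the latent space $Z'=Z\oplus\operatorname{ran}P$.

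- The new encoder applies $\mathcal E$ and then the map with Kraus operators $|G|$, into $Z$, and $PK_aS$, into $\operatorname{ran}P$. It is trace non-increasing because $SHS\le I$.
- The new decoder is $V(z\oplus w)=Uz+w\otimes|1\rangle$. It is a contraction because the two summands have orthogonal ranges.

This scheme has fidelity $[AS]^2$, and $\dim Z'\le m(1+1/\ell)$.

Choose $\ell=r^{1/3}$ and write $\theta=r^{-1/3}$. Lemma 1 and (11) give

$$
\sqrt{F_b/F_*}\ge\frac{2^{-1/2}-\theta}{1+\theta}\ge2^{-1/2}-(1+2^{-1/2})\theta .
$$

If the last expression is non-negative, its square is at least $\frac12-(1+\sqrt2)\theta$. Otherwise the claimed bound is negative and holds trivially. ∎

Third, we show that one half cannot be improved. The main step is to bound how well a narrow decoder converts $z_e$ into $t_e$.

**Lemma 2:** In the setting of Sec. 3.3, for a channel $\mathcal N$ from $\mathbb C^m$ to $X$, put

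$$
\Phi(\mathcal N)=\frac{q^2+1}{M}\sum_{e=1}^M\langle t_e|\mathcal N(z_ez_e^\dagger)|t_e\rangle .
$$

Some channel with output supported in $Y$ has $\Phi=2$. On the other hand, let $\mathcal N=\mathcal D\circ\mathcal E'$, where $\mathcal E'$ is any channel from $\mathbb C^m$ to $Z$ and $\mathcal D$ has Kraus rank at most $r$. Then

$$
\Phi(\mathcal N)\le1+2\sqrt{q^{-2}+\sqrt{r/m}} .
$$

*Proof:* For the first claim, take the Kraus operators

$$
K_a=\frac1{\sqrt2}\Big(|0\rangle\langle a|+\frac1q\sum_{e=1}^M\langle a|z_e\rangle\,|e\rangle z_e^\dagger\Big),\qquad a=1,\dots,m,
$$

where $\langle a|$ runs over a basis of the input space. By (3), $\sum_aK_a^\dagger K_a=I$. Also $\langle t_e|K_az_e\rangle=\sqrt{2/(q^2+1)}\,\langle a|z_e\rangle$, so $\Phi=2$.

For the second claim, let $K_1,\dots,K_r$ be Kraus operators of $\mathcal D$. Put $\sigma_e=\mathcal N(z_ez_e^\dagger)$ and $C=\sum_e\langle0|\sigma_e|e\rangle$. Expanding $t_e$ and using (3),

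$$
\Phi=\frac1m\Big(\sum_{e=1}^M\langle e|\sigma_e|e\rangle+\langle0|\mathcal N(I)|0\rangle\Big)+\frac{2\operatorname{Re}C}{qm}\le1+\frac{2|C|}{qm}. \tag{12}
$$

The inequality uses $\sigma_e\le\mathcal N(I)$ and $\operatorname{Tr}\mathcal N(I)=m$.

To bound $C$, let $W:\mathbb C^m\to Z\otimes\mathcal H$ be a Stinespring isometry of $\mathcal E'$. For $1\le e\le M$ and $1\le a\le r$, define

$$
y_{ea}=K_a^\dagger|e\rangle,\qquad B_a=(\langle0|K_a\otimes I)W,\qquad u_{ea}=B_az_e,\qquad w_e=\sum_ay_{ea}\otimes u_{ea}.
$$

Trace preservation gives

$$
\sum_{e,a}y_{ea}y_{ea}^\dagger\le I_Z,\qquad \sum_aB_a^\dagger B_a\le I_m. \tag{13}
$$

We have $\langle0|\sigma_e|e\rangle=\langle Wz_e,w_e\rangle$, and hence $C=\operatorname{Tr}\big(W^\dagger\sum_ew_ez_e^\dagger\big)$. Cauchy–Schwarz and (3) yield

$$
\frac{|C|^2}m\le\Big\|\sum_ew_ez_e^\dagger\Big\|_2^2\le\sum_e\|w_e\|^2+m^{-1/2}\sum_{e\ne e'}|\langle w_e,w_{e'}\rangle| . \tag{14}
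$$

By (13), $\sum_a\|u_{ea}\|^2\le1$. Therefore $\|w_e\|^2\le\sum_a\|y_{ea}\|^2$, and the first sum on the right of (14) is at most $m$.

For the second sum, apply Cauchy–Schwarz over all four indices:

$$
\sum_{e,e',a,a'}|\langle y_{ea},y_{e'a'}\rangle|\,|\langle u_{ea},u_{e'a'}\rangle|\le\Big\|\sum_{e,a}y_{ea}y_{ea}^\dagger\Big\|_2\Big\|\sum_{e,a}u_{ea}u_{ea}^\dagger\Big\|_2 .
$$

The first factor is at most $\sqrt m$. By (3), the second equals $q^2\|\sum_aB_aB_a^\dagger\|_2$. By (13), the positive operator $\sum_aB_aB_a^\dagger$ has trace at most $m$. It is a sum of $r$ contractions, so its operator norm is at most $r$. Its Hilbert–Schmidt norm is therefore at most $\sqrt{rm}$.

Substituting into (14) gives $|C|^2\le m^2(1+q^2\sqrt{r/m})$, and (12) finishes the proof. ∎

**Proposition 3:** For the dataset (4), put $f=2\tau(1-\tau)/(q^2+1)$. Then $F_*\ge f\ge0.85\,q^{-3}$, and

$$
F_b\le\Big(\frac12+\frac3q\Big)f\qquad\text{for all }b\le k-4j .
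$$

Taking $j=\lfloor(k-b)/4\rfloor$ gives the upper bound in (5).

*Proof:* Let the encoder test whether the input lies in $\mathbb C^m\otimes\mathbb C^L$ and, if so, discard $\mathbb C^L$. It outputs $z_e$ with probability $1-\tau$. Decode with the first channel of Lemma 2. Since its output lies in $Y$, the fidelity is at least $f$. For $q\ge8$,

$$
q^3f=\Big(1+\frac1{2q}\Big)^{-2}(1+q^{-2})^{-1}\ge0.85 .
$$

Now let $\mathcal N=\mathcal D\circ\mathcal E$ have $N_B=b\le k-4j$, so that $r\le m/q^4$. Write $\alpha=z_e\otimes|l\rangle$. The triangle inequality for the Kraus amplitudes gives

$$
\sqrt{F(\mathcal N)}\le\big(\operatorname{avg}\langle\alpha|\mathcal N(\rho_\psi)|\alpha\rangle\big)^{1/2}+\big(\tau\operatorname{avg}\langle t_e|\mathcal N(\rho_\psi)|t_e\rangle\big)^{1/2}. \tag{15}
$$

We have $\mathcal N(\rho_\psi)\le\mathcal D(I)$, $\operatorname{Tr}\mathcal D(I)=m$ and $\operatorname{avg}\alpha\alpha^\dagger\le I/(mL)$. So the first average is at most $1/L$.

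In the second average, averaging over the sign in (4) replaces $\rho_\psi$ by $(1-\tau)\alpha\alpha^\dagger+\tau t_et_e^\dagger$. We bound the two contributions separately.

For each fixed $l$, the map $\sigma\mapsto\mathcal E(\sigma\otimes|l\rangle\langle l|)$ is a channel from $\mathbb C^m$ to $Z$. Lemma 2 therefore gives

$$
\operatorname{avg}\langle t_e|\mathcal N(\alpha\alpha^\dagger)|t_e\rangle\le\frac{1+2\sqrt2/q}{q^2+1}.
$$

Next put $\omega_e=\mathcal N(t_et_e^\dagger)$. Then $\omega_e\le\mathcal D(I)$, so $\operatorname{avg}\langle e|\omega_e|e\rangle\le m/M=q^{-2}$. Hence

$$
\operatorname{avg}\langle t_e|\omega_e|t_e\rangle\le\frac2{q^2+1}\operatorname{avg}\big(q^2\langle e|\omega_e|e\rangle+\langle0|\omega_e|0\rangle\big)\le\frac4{q^2+1}.
$$

Insert these bounds into (15), divide by $\sqrt f$, and use $2\tau/(1-\tau)=1/q$:

$$
\sqrt{F_b/f}\le(Lf)^{-1/2}+\Big(\frac12+\frac{1+\sqrt2}q\Big)^{1/2}.
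$$

For $q\ge8$, the first term is at most $0.28/q$ and the second is at most $0.9$. Squaring gives

$$
\frac{F_b}f\le\frac12+\frac{2.42+0.51+0.01}q\le\frac12+\frac3q .\qquad ∎
$$

Finally, we transfer the gap to datasets that can be compressed with high fidelity.

**Proposition 4:** Let $k\ge12$ and $n\ge k+20$, and let $\delta\in(0,1]$ be rational. Some dataset has $F_*\ge1-\delta$ and $F_b\le F_*-\delta/5000$ for every $b\le k-12$.

*Proof:* Give weight $\delta$ to the dataset (4) with $j=3$. Give weight $1-\delta$ to one further state orthogonal to all of its states. Proposition 3 with $q=8$ shows that

$$
F_b\le1-\delta+\tfrac78\,\delta f .
$$

For an unrestricted decoder, reserve one latent dimension for the new state, which is then reconstructed perfectly. Use Lemma 1 to run the scheme of Proposition 3 in the other $m-1$ dimensions. This gives

$$
F_*\ge1-\delta+(1-1/m)^2\,\delta f .
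$$

Since $m\ge4096$ and $f\ge0.85/512$, the difference is at least $0.124\,\delta f\ge\delta/5000$. ∎
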